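# A short proof of the Montaldo–Oniciuc–Ratto criterion for polyharmonic hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montaldo, Oniciuc and Ratto characterised the $r$-harmonic hypersurfaces of a space form that have constant mean curvature and constant $|A|^2$. Their proof substitutes into the Wang–Maeta formulas for the Euler–Lagrange operator of the $r$-energy. We give a one-page proof from the definition of the energy, with no Euler–Lagrange formula and no distinction between even and odd $r$. One more paragraph gives their comparison theorem for the Eells–Sampson energy.

## 1. The theorem

Let $\varphi:M\to N$ be a smooth map of Riemannian manifolds. Write $\nabla$ for the connection on $\varphi^{-1}TN$, $\Delta=\nabla^*\nabla$ for the rough Laplacian, and $\tau=-\nabla^*d\varphi$ for the tension field. The $r$-energies are

$$
E_{2s}(\varphi)=\frac12\int|\Delta^{s-1}\tau|^2,\qquad
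E_{2s+1}(\varphi)=\frac12\int|\nabla\Delta^{s-1}\tau|^2\qquad(s\ge1).
$$

The map is *$r$-harmonic* if it is critical for $E_r$ under all compactly supported variations, with the metric of $M$ held fixed. A hypersurface is $r$-harmonic if its isometric immersion is, and it is *proper* if it is not minimal. We denote the shape operator by $A$ and a space form of curvature $c$ by $N^{m+1}(c)$.

**Theorem 1** (Montaldo–Oniciuc–Ratto [MOR]). *Let $r\ge3$ and $c\in\mathbb R$. Let $M^m$ be a hypersurface of $N^{m+1}(c)$ with constant mean curvature $\alpha\neq0$ and constant $|A|^2$. Then $M$ is $r$-harmonic if and only if*

$$
|A|^4-mc\,|A|^2-(r-2)\,m^2c\,\alpha^2=0. \tag{1}
$$

No compactness, completeness or symmetry is assumed.

### Previous results and proofs

Before [MOR], the analogue for $r=2$ was known from work of Jiang and of Caddeo, Montaldo and Oniciuc. Maeta had treated $r=3$ in spheres when $\nabla A=0$. The introduction of [MOR] gives references for these results. Small hyperspheres and generalised Clifford tori had been treated for all $r$ by variational arguments that use their symmetry [MR, BMOR1].

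The proof of Theorem 1 in [MOR] rests on the Euler–Lagrange operator of $E_r$ for an arbitrary map, computed by Wang [W] and Maeta [Ma]. There is one formula for even $r$ and another for odd $r$, each with $r-1$ curvature terms. In [MOR] the even formula is evaluated term by term, and the odd case is left as similar.

The later work on pseudo-Riemannian space forms [BMOR2] and on cohomogeneity one manifolds [BS] starts from the same two formulas. I know of no earlier proof of Theorem 1 that avoids them.

### What is new

The contribution is the proof. We use the fact that $\tau$ is an eigensection of $\Delta$ *before* computing any variation. The first variation of every $E_r$ then reduces to the same two numbers, and each is found by one integration by parts. We never need the linearisation of $\tau$ (the Jacobi operator) or that of $\Delta$. The only inputs are the Gauss, Weingarten and Codazzi formulas and the definitions of torsion and curvature.

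The same product rule proves the comparison theorem of [MOR] for the Eells–Sampson energy (Section 3). It replaces their analysis of words in $d$ and $d^*$. Section 4 recovers the applications of Theorem 1.

Step 1 below is standard and also appears in [MOR]. The commutation rules in Step 3 are the usual ones of harmonic map theory [EL]. Step 2 is the familiar device of first-order perturbation theory, as in the Hellmann–Feynman formula.

## 2. Proof of Theorem 1

Put $\lambda=|A|^2>0$ and $n=r-2$.

**Step 1. The tension field is an eigensection.** Let $\eta$ be the unit normal, so that $\tau=m\alpha\eta$ and $\nabla\eta=-A$. For a local orthonormal frame $e_i$, the Gauss formula and the Codazzi equation give

$$
\Delta\eta=\sum_i(\nabla^M_{e_i}A)e_i+|A|^2\eta=\operatorname{grad}(\operatorname{tr}A)+\lambda\eta=\lambda\eta .
$$

Therefore

$$
\Delta\tau=\lambda\tau,\qquad \langle d\varphi,\nabla\tau\rangle=-m^2\alpha^2,\qquad |d\varphi|^2=m. \tag{2}
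$$

**Step 2. Reduction to two numbers.** Let $\varphi_t$ be a compactly supported variation with variation field $V$. Identify $\varphi_t^{-1}TN$ isometrically with $\varphi^{-1}TN$ by parallel transport along the curves $t\mapsto\varphi_t(x)$. Then $d\varphi_t$, $\tau_t$, $\nabla^t$ and $\Delta_t$ are all defined on one fixed bundle with a fixed metric. A dot denotes $\partial_t|_{t=0}$, and a symbol without $t$ denotes its value at $t=0$.

Let $(\cdot,\cdot)$ be the $L^2$ product over a compact smooth domain whose interior contains the support of the variation. Energies are taken over the same domain. Nothing depends on $t$ near its boundary. So the boundary terms in an integration by parts are independent of $t$, and they vanish if one factor carries a dot. We write $\equiv$ for equality up to a constant independent of $t$.

For either parity of $r$, integration by parts gives

$$
2E_r(\varphi_t)\equiv(\Delta_t^{\,n}\tau_t,\tau_t).
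$$

By the product rule and the symmetry of $\Delta$,

$$
\dot E_r=(\dot\tau,\Delta^n\tau)+\frac12\sum_{i=0}^{n-1}\big(\dot\Delta\,\Delta^i\tau,\ \Delta^{n-1-i}\tau\big). \tag{3}
$$

Since $\Delta\tau=\lambda\tau$ with $\lambda$ constant, all the terms of the sum are equal. Hence

$$
\dot E_r=\lambda^n(\dot\tau,\tau)+\frac n2\,\lambda^{n-1}(\dot\Delta\tau,\tau). \tag{4}
$$

**Step 3. The two numbers.** The connection of $N$ is torsion-free, so $(d\varphi)^{\displaystyle\cdot}=\nabla V$. By the definition of curvature, $\dot\nabla_X=R(V,d\varphi X)$. Here $R(X,Y)Z=c(\langle Y,Z\rangle X-\langle X,Z\rangle Y)$, and $\tau$ is normal to $M$. Thus

$$
\dot\nabla\tau=-c\,\langle V,\tau\rangle\,d\varphi. \tag{5}
$$

Now differentiate the identities

$$
(\tau_t,\tau)\equiv-(d\varphi_t,\nabla^t\tau),\qquad
(\Delta_t\tau,\tau)\equiv(\nabla^t\tau,\nabla^t\tau),
$$

in which the section $\tau=\tau_0$ is held fixed. Using (2) and (5), we get

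$$
\begin{aligned}
(\dot\tau,\tau)&=-(\nabla V,\nabla\tau)-(d\varphi,\dot\nabla\tau)=(mc-\lambda)\,(V,\tau),\\
(\dot\Delta\tau,\tau)&=2(\dot\nabla\tau,\nabla\tau)=2m^2c\,\alpha^2\,(V,\tau).
\end{aligned}
$$

Substituting in (4) gives

$$
\dot E_r=-\lambda^{r-3}\big(\lambda^2-mc\lambda-(r-2)m^2c\,\alpha^2\big)\,(V,\tau). \tag{6}
$$

If (1) holds, this vanishes for every variation. Conversely, take $\varphi_t=\exp_\varphi(tf\tau)$, where $f\ge0$ is a nonzero smooth function with compact support. Then $(V,\tau)>0$ and $\lambda>0$, so $\dot E_r=0$ forces (1). $\qquad\blacksquare$

## 3. The Eells–Sampson energy

Let $d$ be the exterior covariant derivative on $\varphi^{-1}TN$-valued forms, and let forms of different degrees be orthogonal. The Eells–Sampson energy is

$$
E_r^{ES}(\varphi)=\frac12\int|(d+d^*)^r\varphi|^2=\frac12\int|(d+d^*)^{r-2}\tau|^2 .
$$

The two expressions agree because $d(d\varphi)=0$ and $d^*d\varphi=-\tau$. Its critical points are called *ES-$r$-harmonic*. For a section $\sigma$, the $2$-form $d^2\sigma$ is given by $d^2\sigma(X,Y)=R(d\varphi X,d\varphi Y)\sigma$.

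The following theorem is proved in [MOR] for space form targets. Its extension to arbitrary targets is noted in the last section of that paper.

**Theorem 2.** *Let $r\ge3$, and let $\varphi:M\to N$ be a smooth map of Riemannian manifolds with $d^2\Delta^i\tau=0$ for $0\le i\le r-4$. Then $E_r^{ES}$ and $E_r$ have the same first variation at $\varphi$. In particular, $\varphi$ is ES-$r$-harmonic if and only if it is $r$-harmonic.*

*Proof.* Formula (3) holds for every map. Put $L_t=(d_t+d_t^*)^2$ and $n=r-2$. Since $d_t+d_t^*$ is symmetric, $2E_r^{ES}(\varphi_t)\equiv(L_t^n\tau_t,\tau_t)$. So $\dot E_r^{ES}$ is given by (3) with $L$ in place of $\Delta$.

On $0$-forms we have $L_t=\Delta_t+d_t^2$. By the hypothesis and induction, $L^i\tau=\Delta^i\tau$ for $0\le i\le n-1$. It follows that

$$
L^n\tau-\Delta^n\tau\qquad\text{and}\qquad \dot L\,L^i\tau-\dot\Delta\,\Delta^i\tau\quad(0\le i\le n-1)
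$$

are $2$-forms. In (3) they are paired with the $0$-forms $\dot\tau$ and $\Delta^{n-1-i}\tau$, so they contribute nothing. $\qquad\blacksquare$

If $N$ is a space form, then $d^2\sigma=0$ whenever $\sigma\perp d\varphi(TM)$. So Theorem 2 applies when $\Delta^i\tau\perp d\varphi(TM)$ for $0\le i\le r-4$, which is the hypothesis used in [MOR]. In the setting of Theorem 1, each $\Delta^i\tau=\lambda^i\tau$ is normal. Therefore **Theorem 1 also holds with "ES-$r$-harmonic" in place of "$r$-harmonic".**

## 4. The applications

For completeness we derive the consequences of Theorem 1 stated in [MOR]. Throughout, $r\ge3$ and $M$ is connected, with $\alpha$ and $|A|^2$ constant. The separate results of [MOR] on triharmonic hypersurfaces where $|A|^2$ is not assumed constant are not treated here.

**Nonpositive curvature.** If $c\le0$ and $\alpha\ne0$, the left side of (1) is positive. So an $r$-harmonic $M$ is minimal. Some hypothesis is needed for this conclusion: Fu, Luo and Yang [FLY] recently found nonminimal $r$-harmonic cones in Euclidean space.

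**Bounds in the unit sphere.** For $c=1$, put $a=|A|^2/m$. Then (1) reads

$$
a(a-1)=(r-2)\alpha^2. \tag{7}
$$

By Cauchy–Schwarz, $\alpha^2\le a$, with equality exactly when $M$ is totally umbilical. So a proper $r$-harmonic $M$ satisfies

$$
m<|A|^2\le m(r-1),\qquad 0<\alpha^2\le r-1.
$$

Equality in either upper bound is equivalent to $a=\alpha^2=r-1$. This says that $M$ is an open part of $\mathbb S^m(1/\sqrt r)$.

**Isoparametric families.** We use Münzner's description [Mü]. A family $M_s$, $0<s<\pi/\ell$, of parallel isoparametric hypersurfaces of degree $\ell$ in $\mathbb S^{m+1}$ has principal curvatures $k_i=\cot(s+(i-1)\pi/\ell)$ for $1\le i\le\ell$. Their multiplicities satisfy $m_{i+2}=m_i$, and they are all equal if $\ell=3$ or $6$. Since $k_i'=-1-k_i^2$, we have $a=-1-\alpha'(s)$.

*Equal multiplicities.* Here $\alpha=\cot \ell s$, which takes each real value once, and $a=\ell\alpha^2+\ell-1$. For $\alpha\neq0$, equation (7) becomes

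$$
r=2+\ell(2\ell-3)+\ell^2\alpha^2+\frac{(\ell-1)(\ell-2)}{\alpha^2}.
$$

For $\ell=3,4,6$, the minimum of the right side is respectively

$$
11+6\sqrt2\in(19,20),\qquad 22+8\sqrt6\in(41,42),\qquad 56+24\sqrt5\in(109,110).
$$

Every larger value is attained at exactly two values of $\alpha^2$. So the family has exactly four proper $r$-harmonic members when $r\ge20$, $42$, $110$ respectively, and none for smaller $r$.

*Degree four, arbitrary multiplicities.* Put $p=m_1/(m_1+m_2)$, $q=1-p$ and $w=p\cot^22s+q\tan^22s$. Then

$$
\alpha=p\cot2s-q\tan2s,\qquad a=1+2w,
$$

and $\alpha^2\le w$ by convexity. For $\alpha\ne0$, equation (7) becomes $r=\rho(s)$, where

$$
\rho(s)=2+\frac{2w(1+2w)}{\alpha^2}\ \ge\ 4+4w\ >\ 4 .
$$

The function $\rho$ tends to $+\infty$ at $0$, at $\pi/4$, and at the unique zero of $\alpha$. It is continuous elsewhere, so it attains its minimum. Hence the family has a proper $r$-harmonic member exactly when $r\ge r^*:=\lceil\min\rho\rceil$, and $r^*\ge5$.

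For all large $r$ there are at least four such members. There are never more than four, because in the variable $u=\cot^22s$ equation (7) is the quartic

$$
4(pu^2+q)^2+2u(pu^2+q)=(r-2)\,u\,(pu-q)^2 .
$$

## 5. Two by-products of the proof

**Arbitrary targets.** Formula (4) holds for every map with $\Delta\tau=\lambda\tau$, where $\lambda$ is constant. Eliminating the two numbers by means of $\dot E_2=(\dot\tau,\tau)$ and the case $r=3$ gives

$$
\dot E_r=(r-2)\lambda^{r-3}\dot E_3-(r-3)\lambda^{r-2}\dot E_2 .
$$

So for such maps the first variations of $E_2$ and $E_3$ determine all the others. This explains why (1) is affine in $r$.

**Any codimension and signature.** The derivation of (6) used neither positivity of the metrics nor, after Step 1, codimension one. For any isometric immersion, taking the divergence of $\langle d\varphi(\cdot),\tau\rangle=0$ gives $\langle d\varphi,\nabla\tau\rangle=-\langle\tau,\tau\rangle$. Steps 2 and 3 therefore apply to every nondegenerate submanifold of a pseudo-Riemannian space form with $\Delta\tau=\lambda\tau$ and $\lambda$ constant. They give

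$$
\dot E_r=-\lambda^{r-3}\int\big(\lambda^2-mc\lambda-(r-2)c\langle\tau,\tau\rangle\big)\langle V,\tau\rangle ,
$$

where $\lambda^0=1$.

For a hypersurface with $\langle\eta,\eta\rangle=\varepsilon=\pm1$ and with $\alpha$ and $\operatorname{tr}A^2$ constant, Step 1 gives $\lambda=\varepsilon\operatorname{tr}A^2$ and $\langle\tau,\tau\rangle=\varepsilon m^2\alpha^2$. This recovers the equation

$$
\varepsilon(\operatorname{tr}A^2)^2-mc\operatorname{tr}A^2-(r-2)m^2c\,\alpha^2=0
$$

of [BMOR2]. Their other alternative, $\operatorname{tr}A^2=0$, comes from the factor $\lambda^{r-3}$, so it gives additional solutions only when $r\ge4$.
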